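\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\FF}{\mathbf F}
\newcommand{\fu}{\mathfrak u}\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}\newcommand{\ph}{\varphi}
\newcommand{\Rint}{\cR^{\mathrm{int}}}
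\DeclareMathOperator{\HN}{HN}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Spa}{Spa}

\begin{document}

\title[Extensions over a perfectoid base]{Extensions of Prescribed Vector Bundles on the Fargues--Fontaine Curve over a Perfectoid Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study extensions of semistable vector bundles on the Fargues--Fontaine curve over an arbitrary perfectoid field, with the isomorphism classes of all three terms prescribed. We give a necessary condition and prove that it is sufficient after a field extension of bounded degree prime to $p$. When the Harder--Narasimhan polygons meet only at their endpoints, the condition adds only an isomorphism of determinants to the usual inequality of polygons. No field extension is needed for bundles of Iwahori type, but an example shows that one is needed in general. We also treat multi-step filtrations and families. The proofs start from an arrangement of lines on a torus and proceed by successive approximation. They use no diamonds.
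\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $E$ of $\Q_p$ with residue field $\FF_q$. To every perfectoid field $F\supset\FF_q$, Fargues and Fontaine \cite{FF} attach a curve $X=X_F$. If $F$ is algebraically closed, a vector bundle on $X$ is determined by its Harder--Narasimhan (HN) polygon. In this case Birkbeck, Feng, Hansen, Hong, Li, Wang and Ye \cite{BFH} found all extensions of one semistable bundle by another.

For general $F$ the polygon is a coarse invariant. For instance, semistable bundles of slope zero correspond to continuous $E$-linear representations of the absolute Galois group $G_F$. An exact sequence with three prescribed terms must therefore reconcile three independent sets of Galois data.

We extend the theorem of \cite{BFH} to this setting, and then to families over a perfectoid space. Apart from the constraints imposed by determinants and by points of contact between the polygons, every obstruction disappears over an extension of $F$ of degree prime to $p$.

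\subsection{Statement of results}

Polygons are concave and start at the origin. For polygons with the same endpoints, $P\le Q$ means that $P$ is nowhere above $Q$, and $P<Q$ means that moreover they meet \emph{only} at the endpoints. The graded pieces of the HN filtration are called \emph{HN pieces}. A \emph{filtration of type $(\cF_1,\dots,\cF_k)$} on $\cE$ is a chain $0=\cE_0\subset\dots\subset\cE_k=\cE$ with $\cE_i/\cE_{i-1}\simeq\cF_i$.

\begin{thm}[{\cite[Theorems 1.1.2 and 1.1.4]{BFH}}]\label{old}
Let $F$ be algebraically closed, and let $\cF_1,\dots,\cF_k$ be semistable with strictly increasing slopes. Then $\cE$ has a filtration of type $(\cF_1,\dots,\cF_k)$ if and only if $\HN(\cE)\le\HN(\bigoplus\cF_i)$.
\end{thm}

Hong \cite{Ho1,Ho2} and Chen--Tong \cite{CT} removed the semistability hypothesis for two-step filtrations, obtaining a recursive criterion, and Viehmann \cite{Vi} treated other reductive groups. These results concern algebraically closed $F$. Fargues and Scholze \cite[\S II.3]{FS} construct certain exact sequences locally in families, with one term prescribed only fiberwise. We consider the following question.

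\begin{quotation}
Given $\cF_1$, $\cE$ and $\cF_2$ over an arbitrary base, with $\cF_1$ and $\cF_2$ semistable, is there an exact sequence $0\to\cF_1\to\cE\to\cF_2\to0$ over that base?
\end{quotation}

Call a semistable bundle \emph{of Iwahori type} if Frobenius permutes a complete lattice chain in its $\ph$-module (Definition \ref{iwdef}). Examples are the bundles $\cO(\lambda)^m$ and all semistable bundles of coprime rank and degree. If $G_F$ is pro-$p$, every semistable bundle is of Iwahori type. For $\cV$ semistable of rank $r$ and degree $d$, put $m=\gcd(r,d)$, and let $\iota(\cV)$ be the number of complete flags in an $m$-dimensional vector space over $\FF_{q^{r/m}}$.

\begin{thm}\label{main}
Let $F\supset\FF_q$ be any perfectoid field. Let $\cF_1,\cF_2$ be semistable bundles on $X_F$ with $\mu(\cF_1)<\mu(\cF_2)$, and let $\cE$ satisfy
\[
\HN(\cE)<\HN(\cF_1\oplus\cF_2),\qquad \det\cE\simeq\det\cF_1\otimes\det\cF_2 .
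\]
\begin{enumerate}
\item If $\cF_1$, $\cF_2$ and the HN pieces of $\cE$ are of Iwahori type, there is an exact sequence $0\to\cF_1\to\cE\to\cF_2\to0$ on $X_F$.
\item In general such a sequence exists over a finite extension of $F$ of degree prime to $p$. The degree is at most $\prod\iota(\cV)$, where $\cV$ runs over $\cF_1$, $\cF_2$ and the HN pieces of $\cE$.
\end{enumerate}
\end{thm}

One would like to omit the field extension in (2). This is impossible.

\begin{thm}\label{counter}
Let $F$ be the completed perfection of $\overline{\FF}_q((\varpi))$. There are semistable bundles $\cF_1,\cE,\cF_2$ on $X_F$, of ranks $2,4,2$ and slopes $-\frac12,0,\frac12$, with $\det\cE\simeq\det\cF_1\otimes\det\cF_2$, such that $\cE$ is not an extension of $\cF_2$ by $\cF_1$.
\end{thm}

Next we allow several steps, and polygons which touch. Let $\cF_1,\dots,\cF_k$ be semistable with strictly increasing slopes, and put $P=\HN(\cE)$ and $Q=\HN(\bigoplus\cF_i)$. If $P\le Q$, let $0=n_0<\dots<n_e=\rank\cE$ be the abscissae of the vertices of $P$ lying on $Q$. Let $\cW_a$ be the step of rank $n_a$ in the HN filtration of $\cE$, and put $\cE^a=\cW_a/\cW_{a-1}$. Let $r_i^a$ be the length of the part of $[n_{a-1},n_a]$ on which $Q$ has slope $\mu(\cF_i)$.

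We call $\cE$ \emph{compatible} with $(\cF_i)$ if $P\le Q$ and each $\cF_i$ has a filtration of some type $(\cF_i^1,\dots,\cF_i^e)$ such that, for all $i$ and $a$:
\begin{itemize}
\item $\cF_i^a$ has rank $r_i^a$, and is zero or semistable of slope $\mu(\cF_i)$;
\item $\det\cE^a\simeq\bigotimes_j\det\cF_j^a$;
\item $\cE^a\simeq\cF_i^a$ if $\cF_j^a=0$ for all $j\ne i$.
\end{itemize}
For $k\ge2$ and $P<Q$, this says only that $\det\cE\simeq\bigotimes\det\cF_i$. For algebraically closed $F$, it says only that $P\le Q$.

\begin{thm}\label{multi}
If $\cE$ has a filtration of type $(\cF_1,\dots,\cF_k)$, it is compatible with $(\cF_i)$. Conversely, a compatible $\cE$ has such a filtration over an extension of $F$ of degree prime to $p$ and at most $\prod\iota(\cV)$, where $\cV$ runs over the nonzero $\cF_i^a$ and the HN pieces of $\cE$. If these $\cV$ are of Iwahori type, the filtration exists over $F$.

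In particular, if $G_F$ is pro-$p$, compatibility is necessary and sufficient.
\end{thm}

\begin{thm}\label{family}
Let $S$ be a perfectoid space over $\FF_q$, let $k\ge2$, and let $\cE,\cF_1,\dots,\cF_k$ be bundles on $X_S$ with $\det\cE\simeq\bigotimes\det\cF_i$. Suppose that at a point $s\in S$ the $\cF_{i,s}$ are semistable with strictly increasing slopes and $\HN(\cE_s)<\HN(\bigoplus\cF_{i,s})$. Then $\cE$ has a filtration of type $(\cF_1,\dots,\cF_k)$ over an \'etale neighborhood of $s$ of residue degree prime to $p$. If the $\cF_{i,s}$ and the HN pieces of $\cE_s$ are of Iwahori type, an open neighborhood suffices.
\end{thm}

The polygon of $\cE$ may vary over $S$. We do not determine the exact obstruction over $F$ itself for bundles which are not of Iwahori type.

\subsection{The basic strategy}

We cut the region between the two polygons into triangles, much as \cite[\S6]{BFH} reduces $k$ steps to two. Two kinds of triangle occur.

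\medskip\noindent\textbf{Step (1).} A triangle with no vertical side corresponds to three semistable bundles. We draw $\cF_1$ and $\cF_2$ as two families of parallel lines on a torus, and put one monomial of an extension class at each crossing. Resolving the crossings gives curves which describe an approximation to $\cE$. We then remove the error by moving its monomials along the lines. The picture is borrowed from mirror symmetry for elliptic curves \cite{PZ}. Moving monomials by Frobenius is a standard device of slope theory \cite{HP,Ke}.

\medskip\noindent\textbf{Step (2).} A triangle with a vertical side corresponds to a modification between two semistable bundles. We construct such modifications in the same way, while controlling their support.

\medskip
The resulting filtrations have only scalar endomorphisms. As Ivanov and Weinstein \cite{IW} observed for modifications, this amounts to the positivity of a tangent bundle. That positivity lets us pass from a point to a neighborhood.

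For algebraically closed $F$ we obtain a proof of Theorem \ref{old} without diamonds. This meets a challenge posed in \cite[\S1.1]{BFH}; see Example \ref{challenge}.

\section{Background on the Fargues--Fontaine curve}

\subsection{The curve and Frobenius modules}

Let $\pi$ be a uniformizer of $E$. Normalize the valuation $v$ of $F$ so that it takes the value $1$. Its value group is dense in $\mathbf R$. For $t\in\mathbf R$, which we call \emph{time}, put
\[
v_t\Big(\sum\pi^i[a_i]\Big)=\min_i\big(i+q^tv(a_i)\big)
\]
on the ring of ramified Witt series with $i\gg-\infty$ and bounded $a_i\in F$. For a compact interval $I$, let $B_I$ be the completion for the valuations at the endpoints of $I$, and put $B_t=B_{[t,t]}$. We use only endpoints with $q^t\in\Q$. Frobenius gives isomorphisms $\ph:B_{I+1}\to B_I$ with $v_t(\ph a)=v_{t+1}(a)$.

The adic curve is obtained by gluing the ends of the annulus $\Spa B_{[0,1]}$ along $\ph$, and it has the same bundles as the schematic curve. The ring $B_{[0,1]}$ is a principal ideal domain. So every bundle has the form $\cV(\Phi)$ with $\Phi\in\GL_n(B_0)$, and its cohomology is computed by
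\[
1-\Phi\ph:B_{[0,1]}^n\longrightarrow B_0^n .
\]
Bundles are also equivalent to $\ph$-modules over the Robba ring $\cR=\bigcup_b\bigcap_aB_{[a,b]}$. The series in $\cR$ with $i\ge0$ form a discrete valuation ring $\Rint$, with uniformizer $\pi$ and residue field $F$. For these facts see \cite{FF}, \cite[\S2]{Ke} and \cite[\S\S5--6]{KL}. We also use the following results.

\begin{thm}[Kedlaya, Fargues--Fontaine]\label{slope}\hfill
\begin{enumerate}
\item A bundle of rank $r$ and degree $d$ is semistable if and only if its $\ph$-module descends to a $\ph$-module over $\Rint[1/\pi]$ having a lattice $\Lambda$ with $\pi^d\ph^r\Lambda=\Lambda$. Morphisms between semistable bundles of the same slope descend as well.
\item Semistability is preserved by tensor products, duals and extensions of $F$. Semistable bundles of slope $0$ are equivalent to continuous finite-dimensional $E$-representations of $G_F$.
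\item If $F$ is algebraically closed, every bundle is a sum of stable bundles $\cO(\lambda)$. One has $H^0(\cO(\lambda))=0$ exactly when $\lambda<0$, and $H^1(\cO(\lambda))=0$ exactly when $\lambda\ge0$.
\end{enumerate}
\end{thm}

See \cite[Theorems 6.3.3 and 6.4.1]{Ke} and \cite[Chapters 8 and 9]{FF}.

\subsection{Bundles of Iwahori type}

Extend a basis $e_0,\dots,e_{r-1}$ to all indices by $e_{i+r}=\pi e_i$, and put $\Pi e_i=e_{i+1}$. Let $\mathfrak A$ be the ring of matrices over $\Rint$ which preserve all the lattices $\langle e_i,\dots,e_{i+r-1}\rangle$. A \emph{complete chain} is a decreasing family of lattices $(\Lambda_i)_{i\in\Z}$ with $\Lambda_{i+r}=\pi\Lambda_i$ and one-dimensional successive quotients.

\begin{defn}\label{iwdef}
A bundle of degree $d$ is \emph{of Iwahori type} if its $\ph$-module has a Frobenius matrix in $\mathfrak A^\times\Pi^{-d}$. Equivalently, it is semistable and $\ph$ permutes a complete chain in its descent to $\Rint[1/\pi]$.
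\end{defn}

\begin{lemma}\label{iw}\hfill
\begin{enumerate}
\item There are bundles of Iwahori type with any given rank and determinant.
\item Iwahori type is preserved by duals, and by sums of bundles of equal slope.
\item Finitely many semistable bundles $\cV$ become of Iwahori type over a common extension of degree prime to $p$ and at most $\prod\iota(\cV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\diag(u,1,\dots,1)\Pi^{-d}$ with a suitable unit $u$.

For duals, use the dual chain. For sums, give $\Lambda_i$ the real index $i/r$, so that $\ph$ lowers indices by the slope. Translate the indices of one summand by an irrational number and take the direct sum of the two filtrations.

For (3), write $(r,d)=m(r',d')$ with $r',d'$ coprime, and put $\tau=\pi^{d'}\ph^{r'}$. Summing translates of the lattice in Theorem \ref{slope}, we find $\Lambda$ with $\tau\Lambda=\Lambda$. The lattices
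\begin{equation}\label{chain}
\Lambda_i=\sum_{ar'-bd'\ge i}\pi^a\ph^b\Lambda
\quad\text{satisfy}\quad \pi\Lambda_i=\Lambda_{i+r'},\quad\ph\Lambda_i=\Lambda_{i-d'} .
\end{equation}
The group generated by $\pi$ and $\ph$ permutes the quotients $\Lambda_i/\Lambda_{i+1}$ transitively, with stabilizer generated by $\tau$. So these quotients have dimension $m$, and a $\tau$-stable complete flag in $\Lambda_0/\Lambda_1$ yields a complete chain permuted by $\ph$.

The map $\tau$ on $\Lambda_0/\Lambda_1$ is bijective and $q^{r'}$-semilinear. By Lang's theorem it has exactly $\iota(\cV)$ stable flags over $\overline F$, and $\iota(\cV)\equiv1\pmod p$. Hence $G_F$ has an orbit of size prime to $p$ on the product of these sets of flags.
\end{proof}

\section{Levels, cohomology, and simplicity}

\subsection{Levels}\label{levels}

Give each basis vector $e_\alpha$ a real \emph{weight} $\omega_\alpha(t)$. At time $t$, the \emph{level} of a vector $(y_\alpha)$ is $\min(v_t(y_\alpha)+\omega_\alpha(t))$, and the level of a matrix $Z$ is
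\[
\min_{\alpha,\beta}\big(v_t(Z_{\beta\alpha})+\omega_\beta(t)-\omega_\alpha(t)\big).
\]
Over $B_I$ we take the minimum at the two endpoints. The level of a product is at least the sum of the levels. If $Z$ has level $\ge h>0$, then $1+Z$ is invertible and $\det(1+Z)-1-\tr Z$ has level $\ge2h$.

A \emph{monomial} is a vector or matrix with one nonzero entry, of the form $\pi^i[a]$. We call $a$ its coefficient. Up to an error of arbitrarily high level, a vector or matrix over $B_t$ of level $\ge h$ is a finite sum of monomials of level $\ge h$. For a matrix of trace zero we may use off-diagonal monomials, together with differences of two diagonal monomials having the same entry.

\begin{lemma}\label{convex}
Fix $\lambda>0$ and $t_-<t_0<t_+$. For $f(t)=c-\lambda t+\alpha q^t$, the number $\max(f(t_-),f(t_+))-f(t_0)$ has a positive lower bound independent of $c$ and $\alpha$. The bound may be taken continuous in the three times.
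\end{lemma}

\begin{proof}
In the variable $q^t$, the function $f$ is an affine function plus a fixed strictly convex function.
\end{proof}

The matrices $\Phi$ and $\ph^{-1}(\Phi)$ define isomorphic $\ph$-modules over $\cR$. Given finitely many matrices $\Phi\in\mathfrak A^\times\Pi^{-d}$, we \emph{normalize} them by applying $\ph^{-N}$ to all of them, with $N$ large, and we put $\eps=q^{-N}$. This preserves relations among their determinants. Afterwards
\begin{equation}\label{normal}
\Phi=kb,\qquad b=[\beta]\Pi^{-d},\qquad k=1+\sum_{i\ge1}\Pi^i[a_i],
\end{equation}
with diagonal $\beta$ and $a_i$, whose entries satisfy $v(\beta)=O(\eps)$ and $v(a_i)\ge-O(\eps)i$. A \emph{constant} is a positive number independent of $\eps$. If the level of $\Pi$ at time $0$ is at least a constant, then so is that of $k-1$ for small $\eps$.

We record two facts about Teichm\"uller lifts.
\begin{enumerate}
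\item[(T1)] An element $\pm[a]$ with residue $1$ is $1$, or possibly $-1$ if $p=2$. So it differs from $1$ by an element of level $\ge1$.
\item[(T2)] If $0\ne v(c)=O(\eps)$ and $\theta=1/(1-c)$, then $v(\theta)=O(\eps)$, and $[\theta]-[\theta c]-1$ has level $\ge1-O(\eps)$ at bounded times.
\end{enumerate}
The second follows from the homogeneity of Witt addition.

\subsection{Positive slopes}

The definitions of $B_I$ and of levels make sense over a perfectoid Tate $\FF_q$-algebra $R$, with $v$ given by the spectral norm \cite[\S5]{KL}.

\begin{lemma}\label{positive}
For each $\lambda>0$ there is $\eta>0$ with the following property. Take weights independent of $t$. Let $\Phi\in\GL_n(B_{[-1,0]}(R))$ have level $\ge-\lambda-\eta$, with $\Phi^{-1}$ of level $\ge\lambda-\eta$. Then every $c\in B_0(R)^n$ has a preimage under $1-\Phi\ph$ whose level is at least that of $c$.
\end{lemma}

\begin{proof}
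Let $c$ be a monomial, of level $f(t)$ at time $t$. By Lemma \ref{convex} we can fix $0<\eta<\lambda$ so that $f(1)-\lambda$ or $f(-1)+\lambda$ is at least $f(0)+2\eta$. In the first case write $c=(1-\Phi\ph)c+\Phi\ph c$. In the second write $c=-(1-\Phi\ph)y+y$ with $y=\ph^{-1}(\Phi^{-1}c)$. In both cases the argument of $1-\Phi\ph$ has level $\ge f(0)$, and the remainder has level $\ge f(0)+\eta$. Sum over monomials and iterate.
\end{proof}

\begin{cor}\label{split}
A bundle $\cT$ on $X_F$ has only positive slopes if and only if $H^1(X_{F'},\cT)=0$ for all perfectoid fields $F'\supset F$. In particular, an extension splits if all slopes of the subbundle exceed all slopes of the quotient.
\end{cor}

\begin{proof}
Suppose $\cT$ is semistable of slope $\lambda>0$. Take a basis adapted to \eqref{chain}, with weight $i/r'$ on $\Lambda_i/\Lambda_{i+1}$. For large $N$, Lemma \ref{positive} applies to $\ph^{-N}(\Phi)$, with strict inequalities. Vanishing for general $\cT$ with positive slopes follows from the HN filtration.

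Conversely, suppose that over $C=\widehat{\overline F}$ the bundle $\cT$ has a summand $\cO(\lambda)$ with $\lambda\le0$. If $\lambda<0$, take $F'=C$. If $\lambda=0$, take $F'\supset C$ with a $\Z_p$-extension, such as the completed perfection of $C(x)$ for the Gauss norm. Then $\cO$ has a nonsplit self-extension on $X_{F'}$, by Theorem \ref{slope}(2).
\end{proof}

\subsection{Simple filtrations and modifications}\label{simple}

Consider a filtered bundle $\cE$, or a \emph{modification}, meaning an inclusion $\cA\subset\cB$ of bundles of equal rank. Call it \emph{simple} if its endomorphism algebra over $\widehat{\overline F}$ is $E$. Let $\fp$ be its sheaf of endomorphisms, and put $\cT=(\fp/\cO)^\vee$. In the two cases the trace pairing gives
\[
\cT=\mathcal End^0(\cE)/\fu,\qquad
\cT=\{(Y,Y')\in\mathcal End\,\cA\oplus\mathcal End\,\cB:\tr Y=\tr Y'\}/\fp .
\]
Here $\mathcal End^0$ denotes endomorphisms of trace zero, and $\fu$ those which lower the filtration. Over $\widehat{\overline F}$ we have $H^1(\cO)=0$, so $H^0(\cT^\vee)=H^0(\fp)/E$. Thus \emph{simplicity is equivalent to the positivity of all slopes of $\cT$}; compare \cite{IW}. It can be tested by Corollary \ref{split}.

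\section{Step one: three semistable bundles}

\subsection{The goal}

\begin{thm}\label{triangle}
Let $\cF_1,\cF_2,\cE$ be of Iwahori type, with $\mu(\cF_1)<\mu(\cF_2)$, $\rank\cE=\rank\cF_1+\rank\cF_2$ and $\det\cE\simeq\det\cF_1\otimes\det\cF_2$. Then $\cE$ has a simple filtration of type $(\cF_1,\cF_2)$.
\end{thm}

Let $r_i,d_i,\lambda_i$ be the rank, degree and slope of $\cF_i$. Put
\begin{gather*}
n=r_1+r_2,\qquad d=d_1+d_2,\qquad \Delta=r_1d_2-r_2d_1,\qquad r_0=\gcd(r_1,r_2),\\
L=2\Delta/r_0,\qquad H=r_1r_2,\qquad \kappa=(\lambda_2-\lambda_1)/\log q .
\end{gather*}
Note that $L$ is a positive even integer.

Choose Frobenius matrices $\Phi_1,\Phi_2,\Phi_\cE$ as in Definition \ref{iwdef}. By Theorem \ref{slope}(1), an isomorphism of determinants can be given by a unit $u$ of $\Rint$. Changing the basis of $\cE$ by $\diag(u,1,\dots,1)$, we may assume $\det\Phi_\cE=\det\Phi_1\det\Phi_2$. Normalize the three matrices, and write $\Phi_i=k_ib_i$ and $\Phi_\cE=k_\cE b_\cE$ as in \eqref{normal}. Put
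\[
b=\diag(b_1,b_2),\qquad\sigma(Z)=b\ph(Z)b^{-1}.
\]
Let $\fu$ be the space of matrices supported in the upper right block.

\subsection{Strands and crossings}

Let $\ell_i$ and $m_i$, for $i\in\Z$, be the extended bases of $\cF_1$ and $\cF_2$. We call these vectors \emph{strands}, and give them the \emph{heights}
\[
y(\ell_i,t)=\frac{i-d_1t}{r_1},\qquad y(m_i,t)=\frac{i-d_2t}{r_2}+\frac{r_0}{2H}.
\]
Their weights are $y(\ell_i,t)-\lambda_1/\log q$ and $y(m_i,t)-\lambda_2/\log q$. Up to a Teichm\"uller factor of valuation $O(\eps)$, the operator $b\ph$ sends a strand to the strand whose height at $t$ equals the height of the first at $t+1$. So the level of $\sigma Z$ at $t$ is that of $Z$ at $t+1$, up to $O(\eps)$.

Choose times $t_j=j/L+O(\eps)$ with $t_0=0$, $t_{j+L}=t_j+1$ and $q^{t_j}\in\Q$. Put $I_j=[t_j,t_{j+1}]$. A family of matrices $(Z_j)_{j\in\Z}$ is \emph{periodic} if $Z_{j-L}=\sigma Z_j$. Its level is the least level of the $Z_j$ with $0\le j<L$. Using another period in a bounded range changes this by $O(\eps)$.

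A \emph{gluing datum} is a periodic family $A_j\in\GL_n(B_{t_j})$. It defines a bundle on $X$: glue the trivial bundles on the annuli $I_j$ by the rule $s_j=A_js_{j-1}$, and descend along $b\ph$. A periodic family $g_j\in\GL_n(B_{I_j})$ changes $A_j$ to $g_jA_jg_{j-1}^{-1}$ without changing the bundle. The datum $M$ with $M_0=\diag(k_1,k_2)$ and $M_j=1$ for $0<j<L$ defines $\cF_1\oplus\cF_2$.

The heights of $\ell_i$ and $m_{i'}$ agree when $\Delta t=r_1i'-r_2i+r_0/2$. So any two strands $\ell,m$ cross exactly once, at a time $j/L$ with $j$ odd. We call $z=(\ell,m,j)$ a \emph{crossing}, and identify it with $(\pi\ell,\pi m,j)$. At a given time a strand belongs to at most one crossing. Any $\ell$ crosses some strand of $\pi^\Z m$ at a time in $[0,H]$.

For each crossing with $0<j<L$, choose $x_z\in F^\times$ with
\begin{equation}\label{xz}
q^{j/L}v(x_z)=-\kappa+O(\eps).
\end{equation}
Let $X_z$ be the monomial $m\mapsto[x_z]\ell$, and $X_z^-$ the monomial $\ell\mapsto[x_z^{-1}]m$. Periodicity defines $x_z$, $X_z$ and $X_z^-$ for all crossings, and \eqref{xz} persists for bounded $j$. At bounded times, direct calculation gives
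\begin{equation}\label{gauss}
\text{level of }X_z^-=-(\text{level of }X_z)=\Gamma(t-j/L)+O(\eps),
\end{equation}
where $\Gamma(s)=\kappa(q^s-1-s\log q)$. This function vanishes at $0$ and is positive elsewhere.

Let $X_j$ and $X_j^-$ be the sums over the crossings at time $j/L$. They vanish for even $j$. Put $u_j=1+X_j$.

If $z=(\ell,m,j)$ is a crossing, so is $\hat z=(\ell,\pi^\Delta m,j+HL)$, and $\sigma^HX_{\hat z}=X_z$. We call $(x_z)$ \emph{generic} if
\[
c(z,z')=\frac{x_z\,x_{\hat z'}}{x_{z'}\,x_{\hat z}}
\]
has nonzero valuation for all distinct crossings $z,z'$ at a common time in $[0,H]$. By \eqref{xz}, this valuation is $O(\eps)$.

\subsection{Two lemmas}

The first lemma says that $u$ is nearly a gluing datum for $\cE$.

\begin{lemma}\label{model}
There is a constant $\delta_0$ such that, for small $\eps$, one can find a generic family $(x_z)$ satisfying \eqref{xz} and a gluing datum $A$ for $\cE$ with the following properties: $\det A_j=\det M_j$ for all $j$, and both $Au^{-1}-1$ and $M-1$ have level $\ge\delta_0$.
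\end{lemma}

\begin{proof}
The assertion about $M-1$ follows from \eqref{normal}.

\emph{Resolving the crossings.} Let $w_j$ act by $m\mapsto[x_z]\ell$ and $\ell\mapsto-[x_z^{-1}]m$ at each crossing $z=(\ell,m,j)$, and fix the other strands. Then $\det w_j=1$, and a $2\times2$ calculation gives
\begin{equation}\label{factor}
u_j=(1+X_j^-)\,w_j\,(1+X_j^-).
\end{equation}
List the heights of all strands in increasing order as continuous functions $y_i(t)$, $i\in\Z$, so that $y_{i+n}=y_i+1$. The sets of heights at $t$ and $t+1$ coincide, and $y_0+\dots+y_{n-1}$ has slope $-d$. Therefore $y_i(t+1)=y_{i-d}(t)$.

Choose $c_i\in F^\times$ for $i\in\Z/n$. Let $e_i^{(0)}$ be $[c_i]$ times the strand of height $y_i(0)$, and put $e_i^{(j)}=w_j\cdots w_1e_i^{(0)}$ for $0\le j<L$. For $j/L<t<(j+1)/L$, this vector is a signed Teichm\"uller multiple of the strand of height $y_i(t)$. Its level $\Omega_i(t)$ therefore satisfies
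\[
\Omega_i-\Omega_i'/\log q=y_i .
\]
By \eqref{gauss}, its jumps at the crossing times are $O(\eps)$. The continuous function
\[
\overline\Omega_i(t)=\log q\int_0^\infty y_i(t+s)q^{-s}\,ds
\]
solves the same equation, whose homogeneous solutions are the multiples of $q^t$. We can thus choose the $c_i$ so that $\Omega_i=\overline\Omega_i+O(\eps)$ on $[0,1]$. Since $\overline\Omega_i(1)=\overline\Omega_{i-d}(0)$, we get
\[
b\ph\big(e_i^{(L-1)}\big)=\pm[\gamma_i]\,e_{i-d}^{(0)},\qquad v(\gamma_i)=O(\eps).
\]
In these frames the datum $w$ becomes $\cV(b')$, where $b'e_i=\pm[\gamma_i]e_{i-d}$. We have $\det b'=[\prod c_i]^{q-1}\det b$. Hence $v(\prod c_i)=O(\eps)$, and we may adjust $c_0$ so that $\prod c_i=1$. Then $\det b'=\det b$.

\emph{Matching $b'$ with $b_\cE$.} Let $\Sigma\subset\Z[1/q]^{\Z/n}$ be the submodule of vectors with sum zero. It is free, and is spanned by the differences $\alpha_i$ of the $i$th and $(i+1)$st unit vectors. Let $S$ be the shift by $d$. As $F$ is perfect, $\Sigma\otimes F^\times$ is the group of $n$-tuples with product $1$.

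Multiplying $(c_i)$ by $\theta\in\Sigma\otimes F^\times$ multiplies $(\gamma_i)$ by $(q-S)\theta$. If $y_i$ and $y_{i+1}$ meet at $z$, then multiplying $x_z$ by $\theta\in F^\times$ multiplies $(\gamma_i)$ by $\alpha_i\otimes\theta^{\pm q}$.

Each $y_i$ meets $y_{i+1}$ at some time. Otherwise the gap between them would separate some $\ell$ from some $m$ forever. So every $S$-orbit of the $\alpha_i$ is represented by a crossing with $0<j<L$. Modulo $(q-S)\Sigma$ we have $S\alpha_i=q\alpha_i$. The two kinds of change therefore define a surjection of $\Z[1/q]$-modules onto $\Sigma$, and this surjection splits.

It follows that changes of valuation $O(\eps)$ can multiply $(\gamma_i)$ by any tuple with product $1$ and valuations $O(\eps)$. As $\det b_\cE/\det b'$ has residue $1$, we can make the diagonal matrix $b_\cE b'^{-1}$ reduce to the identity.

\emph{Genericity.} Since $(q^n-1)\Sigma\subset(q-S)\Sigma$, we may further multiply each $x_z$ by a $(q^n-1)$st power of valuation $O(\eps)$, and compensate with the $c_i$ so that $b'$ is unchanged. Up to a term independent of these choices,
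\[
v(c(z,z'))=(1-q^{-H})\big(v(x_z)-v(x_{z'})\big).
\]
So genericity excludes finitely many affine hyperplanes of valuations, and we can avoid them.

\emph{Conclusion.} Write $\Phi_\cE=k'b'$, so that $\det k'=\det k_1\det k_2$. Regard $k'$ as a matrix in the frame $e^{(0)}$. The numbers $\overline\Omega_i(0)$ are strictly increasing in $i$, so in this frame the level of $\Pi$ is at least a constant. By \eqref{normal} and (T1), the same holds for $k'-1$.

The datum equal to $k'$ at $j=0$ and to $w_j$ for $0<j<L$ defines $\cE$. Change it by $g_j=1+X_j^-$ and $g_{j-1}=1-X_j^-$ for odd $j$. By \eqref{factor}, its odd terms become $u_j$. Its term at an even $j$ is multiplied on the two sides by $1-X_{j\pm1}^-$. By \eqref{gauss}, the level of $X_{j\pm1}^-$ at $t_j$ is at least a constant.
\end{proof}

The second lemma solves the linearized problem. A \emph{cochain} is a periodic family of matrices $c_j$ over $B_{t_j}$. For a periodic family $Y_j$ over $B_{I_j}$, put
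\[
(\partial Y)_j=Y_j-u_jY_{j-1}u_j^{-1}.
\]

\begin{lemma}\label{linear}
For each sufficiently small constant $\eta$ there is $0<\delta\le\eta$ such that the following holds for small $\eps$ and generic $(x_z)$. Every cochain $c$ of trace zero and level $\ge h$ can be written as
\[
c=\partial Y+U+c',
\]
where $Y$ has trace zero and level $\ge h-O(\eta)$, each $U_j$ lies in $\fu$, and $c'$ has level $\ge h+\delta$. The implied constant is independent of $h$, $\eta$ and $\eps$. The same holds over any perfectoid extension of $F$.
\end{lemma}

\begin{proof}
Write $c\sim0$ if $c$ has such a decomposition. This property is additive. Let $Z\langle j\rangle$ be the cochain which equals $Z$ at $j$ and is supported on $j+L\Z$. Suppose $Z$ has trace zero and level $\ge h-O(\eta)$ on $I_{j-1}$. Taking $Y=Z$ on this interval gives
\begin{align}
Z\langle j-1\rangle&\sim Z\langle j\rangle&&\text{if $Z$ is block diagonal},\label{slide1}\\
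Z\langle j-1\rangle&\sim (Z+[X_j,Z])\langle j\rangle&&\text{if $Z$ is in the lower left block}.\label{slide2}
\end{align}
It suffices to treat $c=Z\langle j\rangle$, where $Z$ is an off-diagonal monomial or a difference of two diagonal monomials, with coefficient $a$. There is nothing to do if $Z\in\fu$. We begin with block diagonal $Z$, and allow it to have level $\ge h-O(\eps)$. Its level depends on time only through the term $q^tv(a)$.

\emph{Case 1: $Z$ is block diagonal and $|v(a)|\ge\eta$.} One application of \eqref{slide1}, in the appropriate direction, raises the level by at least a fixed multiple of $\eta$. Choose $\delta\le\eta$ below half this gain. Then $c\sim0$ for small $\eps$.

\emph{Case 2: $Z$ is block diagonal and $v(a)=O(\eta)$.} Now $Z$ has level $\ge h-O(\eta)$ throughout $[-1,2H+1]$. By \eqref{slide1} its position in this range is immaterial, and we omit it.

Let $j$ be odd, and let $Z'$ be a lower left matrix of level $\ge h+\Gamma(t-j/L)-O(\eta)$. Both $Z'\langle j\pm1\rangle$ have level $\ge h+\delta$ if $\eta$ is small. Applying \eqref{slide2} at $j$ and $j+1$, we find
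\begin{equation}\label{bracket}
[X_j,Z']\langle j\rangle\sim0 .
\end{equation}
We use this in three ways. In each, \eqref{gauss} gives the required level of $Z'$.

(a) Let $\mathbf 1_\ell$ and $\mathbf 1_m$ be the coordinate projections onto $\ell$ and $m$. Choose a crossing $z$ of $\ell$ with a strand of $\pi^\Z m$, and take $Z'=\pi^i[a]X_z^-$. Then \eqref{bracket} gives $\pi^i[a](\mathbf 1_\ell-\mathbf 1_m)\sim0$. Subtracting two such relations handles differences within one block. This settles diagonal $Z$.

(b) Let $Z$ be $\ell\mapsto[a]\ell'$ with $\ell'\notin\pi^\Z\ell$. Choose a crossing $z'$ of $\ell'$ at a time $j/L\in[0,H]$. With $Z'=X_j^-Z$, relation \eqref{bracket} reads
\[
Z\sim X_j^-ZX_j .
\]
If $\ell$ has no crossing at this time, the right side is zero. Otherwise $\ell$ has a crossing $z\ne z'$. The same relation then holds at $\hat\jmath=j+HL$, and
\[
X_j^-ZX_j=[c(z,z')]\,X_{\hat\jmath}^-ZX_{\hat\jmath}.
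\]
Applying both relations to multiples of $Z$, we get $[\theta]Z\sim[\theta\,c(z,z')]Z$ whenever $v(\theta)=O(\eps)$. Genericity and (T2) give $Z\sim0$.

(c) Let $Z$ be $m\mapsto[a]m'$ with $m'\notin\pi^\Z m$. Choose $j$ at which $m$ crosses, and take $Z'=ZX_j^-$. Then $Z\sim X_jZX_j^-$, which is zero or is covered by (b).

\emph{Case 3: $Z$ is in the lower left block.} Its level is $q^tv(a)-(\lambda_2-\lambda_1)t$ plus a term independent of $t$. By Lemma \ref{convex}, its level at $t_{j+1}$ or at $t_{j-1}$ exceeds $h$ by a constant independent of $\eta$. In the first case, \eqref{slide2} replaces $c$ by a cochain of level $\ge h+\delta$. In the second,
\[
c\sim Z\langle j-1\rangle-[X_j,Z]\langle j\rangle .
\]
The first term has level $\ge h+\delta$. The second is block diagonal, of trace zero and level $\ge h-O(\eps)$, so Cases 1 and 2 apply.

Each monomial requires a bounded number of successive operations, so the constants are uniform. The argument is unchanged if $F$ is enlarged.
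\end{proof}

\subsection{Proof of Theorem \ref{triangle}}\label{newton}

Take $A$ and $\delta_0$ from Lemma \ref{model}. Choose $\eta$ small compared with $\delta_0$, and then $\eps$ small. Suppose we have a gluing datum for $\cE$ of the form $(1+c)P$, where:
\begin{itemize}
\item $P$ is block upper triangular with diagonal $M$, and $Pu^{-1}-1$ has level $\ge\delta_0/2$;
\item $\det(1+c_j)=1$ for all $j$, and $c$ has level $\ge h\ge\delta_0$.
\end{itemize}
Initially this holds with $P=Mu$ and $h=\delta_0$.

The trace of $c$ has level $\ge2h$. So Lemma \ref{linear} gives $c=\partial Y+U+c'$ with $c'$ of level $\ge h+\delta$. Necessarily $U$ has level $\ge h-O(\eta)$. For $0\le j<L$, let $g_j$ be $1-Y_j$ with its first column divided by $\det(1-Y_j)$, and extend periodically. Since $\tr Y=0$, the family $g-(1-Y)$ has level $\ge2h-O(\eta)$. Hence
\[
g_j(1+c_j)P_jg_{j-1}^{-1}=(1+c_j'')(1+U_j)P_j,
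\]
where the level of $c''$ is at least
\[
\min\big(h+\delta,\ 2h-O(\eta),\ h+\delta_0/2-O(\eta)\big)=h+\delta .
\]
The third term accounts for conjugating $Y_{j-1}$ by $P_j$ instead of $u_j$.

The hypotheses now hold for $(1+U)P$, $c''$ and $h+\delta$. On iterating, the changes of frame and the data $P$ converge. The limit $P$ is a block upper triangular datum for $\cE$ with diagonal $M$. It gives the exact sequence.

For the limit $P$, the group $H^1(\cT)$ of \S\ref{simple} is the cokernel of $Y\mapsto(Y_j-P_jY_{j-1}P_j^{-1})_j$ on trace zero families modulo $\fu$. The difference between this operator and $\partial$ raises levels by at least $\delta_0/2-O(\eps)$. Iterating Lemma \ref{linear} shows that the cokernel vanishes over every $F'\supset F$. By Corollary \ref{split}, the filtration is simple. \qed

\section{Step two: modifications and extensions}

\subsection{Modifications at a common point}

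\begin{thm}\label{vertical}
Let $\cA,\cB,\cA',\cB'$ be of Iwahori type, with $\rank\cA=\rank\cB$ and $\rank\cA'=\rank\cB'$. Suppose $\det\cB\otimes\det\cA^{-1}$ and $\det\cB'\otimes\det\cA'^{-1}$ are isomorphic and of degree one. Then for infinitely many closed points $x\in X$ there are simple modifications $\cA\subset\cB$ and $\cA'\subset\cB'$, both with cokernel the residue field $k(x)$.
\end{thm}

\begin{proof}
As before, choose Frobenius matrices whose two determinant ratios are equal, and normalize them. Write the common ratio as $\pi^{-1}[\beta]k$, as in \eqref{normal}. Fix $\tau\in(0,1)$. Constants may depend on $\tau$.

\emph{The point.} Choose $a_1\in F$ with $(q-1)v(a_1)=q^{-\tau}+O(\eps)$, and put $a_0=\beta a_1^q$. We seek a section of $\cV(\pi^{-1}[\beta]k)$ of the form
\[
\xi=\xi_0+\xi_1,\qquad\xi_0=[a_0](1+y_0),\qquad\xi_1=\pi[a_1](1+y_1),
\]
with $y_0,y_1\in B_{[0,1]}$. The equation to be solved in $B_0$ is
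\[
1+y_0+\theta(1+y_1)=k\big(1+\ph y_1+\theta'(1+\ph y_0)\big),
\]
where $\theta=\pi[a_1/a_0]$ and $\theta'=\pi^{-1}[\beta a_0^{q-1}]$. Up to $O(\eps)$, these have the positive levels $1-q^{-\tau}$ and $q^{1-\tau}-1$.

The map $(y_0,y_1)\mapsto y_0-\ph y_1$ is onto $B_0$ with no loss of level. Indeed, one assigns a monomial to $y_0$ if its coefficient has nonnegative valuation, and to $-\ph y_1$ otherwise. Successive approximation gives a solution in which the levels of $y_0$ and $y_1$ are at least a constant.

The section $\xi$ is nonzero and the line bundle has degree one, so its divisor is a single point $x$. As $\xi$ is a unit wherever $v_t(\xi_0)\ne v_t(\xi_1)$, this point lies at time $\tau+O(\eps)$. Varying $\tau$ gives infinitely many points. It remains to construct a simple modification $f:\cA\to\cB$ with $\det f=\xi$. The same construction applies to the other pair.

\emph{An approximate solution.} Let $r=\rank\cA$, and give $e_i$ the weight $i/r$. Write $\Phi_\cA=k_\cA b_\cA$ and $\Phi_\cB=k_\cB b_\cB$. Choose $x_0,\dots,x_{r-1}\in F$ of valuation $v(a_1)/r+O(\eps)$ with $(-1)^{r-1}\prod x_i=a_1$. Put
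\[
C=\Pi\diag([x_i]),\qquad D=b_\cB\ph(C)b_\cA^{-1},\qquad J=D^{-1}C,\qquad \sigma Z=b_\cA\ph(Z)b_\cA^{-1}.
\]
The matrix $D$ is diagonal, and $J$ has level $(1-q^{t-\tau})/r+O(\eps)$. Conjugation by $C$, $D$, $b_\cA$ or $b_\cB$ changes levels by $O(\eps)$. Set
\[
f=D\diag(\xi_0/\det D,1,\dots,1)+C\diag(\xi_1/\det C,1,\dots,1).
\]
This is a diagonal matrix plus a cyclic one, so $\det f=\xi_0+\xi_1=\xi$. Using (T1), we see that $D^{-1}f-1$ at time $0$ and $C^{-1}f-1$ at time $1$ have level at least a constant. Hence
\[
f^{-1}\Phi_\cB\ph(f)\Phi_\cA^{-1}=1+c\quad\text{over }B_0,
\]
where $\det(1+c)=1$ and the level of $c$ is at least a constant $\delta_0$. We must make $c$ vanish.

We also need a genericity condition. Write $J=\Pi\diag([j_i])$. Up to a term independent of the $x_i$, the vector $(v(j_i))$ is $(1-qS)(v(x_i))$ for a cyclic shift $S$. The operator $1-qS$ is invertible on real vectors of sum zero. The matrix $J^{-1}\sigma^r(J)$ is diagonal, with entries $[j_i^{q^r-1}]$ up to fixed Teichm\"uller factors. So we can choose the $x_i$ to make the valuations of these entries pairwise distinct. Their differences are $O(\eps)$.

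\emph{The linear problem.} Replace $f$ by $g'fg^{-1}$, where $g\approx1+Y$, $g'\approx1+Y'$ and $\det g=\det g'$. To first order this adds to $c$ the term
\[
\partial(Y,Y')=Y-\sigma Y-D^{-1}Y'D+\sigma(C^{-1}Y'C),\qquad \tr Y=\tr Y'.
\]
We claim that Lemma \ref{linear} holds for this operator, with $U=0$ and with the condition $\tr Y=\tr Y'$. Let $Z$ have level $\ge h-O(\eta)$ on $[0,1]$. The pairs $(Z,0)$ and $(Z,CZC^{-1})$ give
\[
Z\sim\sigma Z\ \text{ if }\tr Z=0,\qquad Z-JZJ^{-1}\sim0\ \text{ always}.
\]
Decompose $c$ as in Lemma \ref{linear}. For a term whose coefficient has $|v(a)|\ge\eta$, applying $\sigma$ or $\sigma^{-1}$ raises the level by a fixed multiple of $\eta$.

Suppose $v(a)=O(\eta)$. Since $J$ permutes the coordinates cyclically, the second relation removes differences of diagonal monomials. For an off-diagonal monomial,
\[
\sigma^rZ\sim Z\sim J^{-1}\sigma^r(JZJ^{-1})J=[c_0]\,\sigma^rZ,
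\]
where $[c_0]$ is a ratio of two different entries of $J^{-1}\sigma^r(J)$. Apply this to $\sigma^{-r}([\theta_0]Z)$ with $\theta_0=1/(1-c_0)$. By (T2) we get $Z\sim0$, which proves the claim.

\emph{Iteration.} Let $c$ have level $\ge h\ge\delta_0$. Its trace has level $\ge2h$, so we can choose $Y,Y'$ such that $c+\partial(Y,Y')$ has level $\ge h+\delta$. Put $g'=1+Y'$, and obtain $g$ from $1+Y$ by scaling one column so that $\det g=\det g'$. As in \S\ref{newton}, the neglected terms have level $\ge\min(2h,h+\delta_0/2)-O(\eta)$, and the process converges. The limit satisfies $f\Phi_\cA=\Phi_\cB\ph(f)$ and $\det f=\xi$, so its cokernel is $k(x)$.

Over $B_0$ the map $f$ is invertible, and $(Y,Y')\mapsto Y-f^{-1}Y'f$ identifies the bundle $\cT$ of \S\ref{simple} with the matrices of trace zero. The operator computing $H^1(\cT)$ is then $\partial$, up to a term which raises levels by a constant independent of $\eta$. Iterating the claim gives $H^1(X_{F'},\cT)=0$ for all $F'$. So $f$ is simple.
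\end{proof}

\subsection{The extension theorem}\label{twostep}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) follows from (1) and Lemma \ref{iw}(3). We prove (1), with a simple filtration, by induction on the number of HN pieces of $\cE$. The slopes of $\cE$ lie strictly between $\mu(\cF_1)$ and $\mu(\cF_2)$. The case of one piece is Theorem \ref{triangle}. Otherwise let $\cE'$ be the piece of largest slope, and put $\cE''=\cE/\cE'$.

We look for a nonzero coherent sheaf $\cG$ and exact sequences
\begin{equation}\label{two}
0\to\cE'\to\cF_2\to\cG\to0,\qquad 0\to\cF_1\to\cE''\to\cG\to0 .
\end{equation}
The fiber product $\cF_2\times_\cG\cE''$ is then an extension of $\cF_2$ by $\cF_1$. It is also an extension of $\cE''$ by $\cE'$, so it is isomorphic to $\cE$ by Corollary \ref{split}.

An endomorphism preserving $\cF_1$ also preserves $\cE'$, and so acts on both sequences. If they are simple, it acts on $\cF_2$ and $\cE''$ by scalars, which agree because $\cG\ne0$. The filtration of $\cE$ is then simple.

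Suppose $\rank\cE'<\rank\cF_2$. Take $\cG$ of Iwahori type, with the rank and determinant forced by \eqref{two}. Then $\mu(\cE')<\mu(\cF_2)<\mu(\cG)$. Theorem \ref{triangle} gives the first sequence and induction gives the second. If instead the piece of smallest slope has rank less than $\rank\cF_1$, apply this argument to the duals.

In the remaining case $\cE$ has two pieces, with $\rank\cE'=\rank\cF_2$ and $\rank\cE''=\rank\cF_1$. Put
\[
e=\deg\cF_2-\deg\cE'=\deg\cE''-\deg\cF_1>0 .
\]
Choose two sequences of bundles of Iwahori type, each of constant rank,
\[
\cE'=\cA_0,\cA_1,\dots,\cA_e=\cF_2,\qquad \cF_1=\cA'_0,\cA'_1,\dots,\cA'_e=\cE'',
\]
with $\det\cA_i=\det\cE'\otimes\cO(i)$ and $\det\cA_i'=\det\cF_1\otimes\cO(i)$ for $i<e$. Theorem \ref{vertical} gives simple modifications $\cA_{i-1}\subset\cA_i$ and $\cA'_{i-1}\subset\cA'_i$ at a common point $x_i$, and we can take the $x_i$ distinct. This yields \eqref{two} with $\cG=\bigoplus k(x_i)$. An endomorphism of either composite modification preserves the intermediate bundles, since they are determined by supports. So both composites are simple.
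\end{proof}

\begin{example}\label{challenge}
The sequence requested in \cite[\S1.1]{BFH} is
\[
0\to\cO(-\tfrac12)^2\to\cO(\tfrac13)\oplus\cO(\tfrac65)\to\cO(\tfrac94)\to0 .
\]
Theorem \ref{triangle} embeds $\cO(-3)$ in $\cO(-\frac12)^2$ with quotient $\cO(\frac13)$, and in $\cO(\frac65)$ with quotient $\cO(\frac94)$. The pushout of the two embeddings is the required middle term.
\end{example}

\section{Multi-step filtrations}

\subsection{Polygons which meet only at their endpoints}

\begin{thm}\label{strict}
Let $k\ge2$. Suppose that $\cF_1,\dots,\cF_k$ have strictly increasing slopes, and that they and the HN pieces of $\cE$ are of Iwahori type. If $\HN(\cE)<\HN(\bigoplus\cF_i)$ and $\det\cE\simeq\bigotimes\det\cF_i$, then $\cE$ has a simple filtration of type $(\cF_1,\dots,\cF_k)$.
\end{thm}

\begin{proof}
We follow the induction of \cite[\S6]{BFH}, keeping track of determinants and endomorphisms. The case $k=2$ is \S\ref{twostep}, so let $k\ge3$. Call the two polygons $P<Q$.

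The point $Q_1=(\rank\cF_k,\deg\cF_k)$ lies strictly above $P$. Let $\nu$ be the largest slope of a segment from $Q_1$ to a vertex of $P$ on its right. Let $P_1$ be the leftmost such vertex attaining $\nu$. Write $\cE\simeq\cW\oplus\cH$, where $\cW$ is the HN step corresponding to $P_1$. The slopes of $\cW$ lie strictly between $\nu$ and $\mu(\cF_k)$, and those of $\cH$ are at most $\nu$.

Choose $\cG$ of Iwahori type with rank $\rank\cW-\rank\cF_k$ and determinant $\det\cW\otimes\det\cF_k^{-1}$. It has slope $\nu$. The case $k=2$ gives a simple sequence $0\to\cG\to\cW\to\cF_k\to0$. Put $\cE_{k-1}=\cG\oplus\cH\subset\cE$. Its HN pieces are of Iwahori type by Lemma \ref{iw}(2).

Drawn from $Q_1$, the polygon of $\cE_{k-1}$ is the segment $Q_1P_1$ followed by the rest of $P$. If the open segment met $Q$, concavity would put the whole segment on $Q$. Then $P_1$ would be the right endpoint and $k$ would be $2$. Hence $\HN(\cE_{k-1})<\HN(\bigoplus_{i<k}\cF_i)$, and induction supplies the rest of the filtration.

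An endomorphism of the filtered bundle is a scalar on $\cE_{k-1}$. It preserves $\cW$ and $\cG=\cW\cap\cE_{k-1}$, so it is the same scalar on $\cW$. Finally, $\cE=\cW+\cE_{k-1}$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{multi}]
Suppose the filtration exists. A subbundle $\cW\subset\cE$ inherits a filtration with graded pieces $\cW^{(j)}\subset\cF_j$. For $\mu=\mu(\cF_i)$, semistability gives
\[
\deg\cW-\mu\rank\cW=\sum_j\big(\deg\cW^{(j)}-\mu\rank\cW^{(j)}\big)\le\sum_{j>i}\big(\deg\cF_j-\mu\rank\cF_j\big).
\]
So $(\rank\cW,\deg\cW)$ is not above the line through the corresponding edge of $Q$. This proves $P\le Q$.

Equality forces $\cW^{(j)}=\cF_j$ for $j>i$ and $\cW^{(j)}=0$ for $j<i$. It also forces $\cW^{(i)}$ to be zero or of slope $\mu$, hence saturated. Each $\cW_a$ gives equality for some $i$. The quotients $\cF_j^a=\cW_a^{(j)}/\cW_{a-1}^{(j)}$ therefore have the required ranks and slopes. They are the graded pieces of a filtration of $\cE^a$, so $\cE$ is compatible.

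Conversely, let $\cE$ be compatible. By Lemma \ref{iw}(3) we may assume that the bundles $\cV$ in the statement are of Iwahori type. If $P$ meets $Q$ at a point which is not a vertex of $P$, then by concavity the whole edge of $P$ through that point lies on $Q$. So on each $[n_{a-1},n_a]$, either $Q$ is linear or the polygons meet only at the endpoints. In the first case compatibility, and in the second Theorem \ref{strict}, gives $\cE^a$ a filtration of type $(\cF_1^a,\dots,\cF_k^a)$.

Let $\cF_i^{\le a}$ be the $a$th step in the given filtration of $\cF_i$. Suppose inductively that $\cW_{a-1}$ has a filtration of type $(\cF_i^{\le a-1})_i$. Let $\cH$ be the sheaf of filtered maps $\cE^a\to\cW_{a-1}$. It surjects onto $\bigoplus_i\mathcal Hom(\cF_i^a,\cF_i^{\le a-1})$, and $H^2$ vanishes on $X$. So the extension classes of the $\cF_i^{\le a}$ lift to a class in $H^1(\cH)$.

This class defines an extension of $\cE^a$ by $\cW_{a-1}$ with a filtration of type $(\cF_i^{\le a})_i$. By Corollary \ref{split}, its underlying bundle is $\cW_{a-1}\oplus\cE^a\simeq\cW_a$. The case $a=e$ is the theorem.
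\end{proof}

\section{Families, and a counterexample}

\subsection{Proof of Theorem \ref{family}}

Let $K$ be the completed residue field at $s$. A finite separable extension of $K$ comes from a finite \'etale cover of a neighborhood of $s$. By Lemma \ref{iw}(3) and Theorem \ref{strict}, we may therefore assume that $\cE_s$ has a simple filtration of type $(\cF_{i,s})$. We rescale the given isomorphism of determinants by an element of $E^\times$, so that at $s$ it is induced by this filtration.

Let $U=\Spa(R,R^+)$ run over small affinoid perfectoid neighborhoods of $s$, with $v$ normalized by a fixed pseudouniformizer. Bundles on $X_U$ are finite projective $B_{[0,1]}(R)$-modules with a gluing isomorphism over $B_0(R)$ \cite[\S\S6, 8]{KL}. The union of the $B_I(R)$ has dense image in $B_I(K)$. Moreover, the level of a fixed element tends to its level at $s$ as $U$ shrinks. Both facts reduce, through finite Teichm\"uller sums, to the corresponding facts about $R\to K$. In this proof all weights are zero unless stated otherwise.

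Choose bases over $B_{[0,1]}(K)$ adapted to the filtration, so that $\cE_s$ has a block upper triangular gluing matrix $P_s$. Approximating these bases and their duals, we get bases of $\cE$ and the $\cF_i$ over a small $U$. Scale one vector by a unit close to $1$, so that the bases match under the isomorphism of determinants.

Let $A$ and $M$ be the resulting gluing matrices of $\cE$ and $\bigoplus\cF_i$. Let $P$ be block upper triangular, with diagonal $M$ and with the upper blocks of $A$. Then
\[
A=(1+c)P,\qquad\det(1+c)=1 .
\]
By improving the approximations and shrinking $U$, we can make the level of $c$ arbitrarily large and $P(s)$ arbitrarily close to $P_s$, while $P^{\pm1}$ stays bounded.

Let $\Psi(P)$ be the matrix of conjugation by $P$ on $\mathfrak{sl}_n/\fu$. By simplicity, $\cV(\Psi(P_s))$ has positive slopes. By Corollary \ref{split} and its proof, a change of basis over $B_{[0,1]}(K)$ makes $\Psi(P_s)$ block diagonal, with blocks that satisfy the inequalities of Lemma \ref{positive} strictly for suitable weights. Approximate this change of basis and these blocks over $U$, and apply Lemma \ref{positive} over $R$.

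Surjectivity with a bounded loss of level is preserved under small perturbations of an operator. So there are $C_1,C_2$, depending only on the data at $s$, with the following property once the approximations are good enough and $U$ is small enough. For every block upper triangular $P'$ with $P'-P$ of level $\ge C_1$, the operator $1-\Psi(P')\ph$ is surjective over $R$ with loss of level at most $C_2$.

Now run the iteration of \S\ref{newton}, on the single interval $[0,1]$ and with this operator. An error of level $\ge h$ is replaced by one of level $\ge2h-C_3$, and the corrections have level $\ge h-C_3$, where $C_3$ also depends only on the data at $s$. For large initial $h$ the process converges. Its limit is a gluing matrix for $\cE$ over $U$ which is block upper triangular with diagonal $M$. \qed

\subsection{Proof of Theorem \ref{counter}}

Let $F'=F(\varpi^{1/(q^4-1)})$, and let $\gamma$ generate its Galois group over $F$. Let $E_4/E$ be unramified of degree $4$. Choose roots of unity $\zeta\in E_4$ of order $q^2+1$ and $\chi\in\FF_{q^2}$ of order $q+1$. Then $\zeta$ has norm $1$, and $\cO_E[\zeta]=\cO_{E_4}$.

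Let $B=\varprojlim B_I$ over $F'$. The sections of $\cO(\frac12)$ are the vectors $(\ph s,s)$ with $s\in B^{\ph^2=\pi}$. The map $s\mapsto[\chi]s$ comes from an automorphism of determinant $1$. Descend $E_4\otimes_E\cO$ and $\cO(\frac12)$ from $X_{F'}$ to $X_F$, using the semilinear actions $\zeta\gamma$ and $[\chi]\gamma$. Call the results $\cE$ and $\cF_2$, and put $\cF_1=\cO(\frac12)^\vee$. The determinant condition holds.

Suppose there is an exact sequence. Identify $E_4$ with its dual by the trace form. The surjection and the dual of the injection give nonzero $E$-linear maps $g,g':E_4\to B^{\ph^2=\pi}$ with
\begin{equation}\label{equiv}
g(\zeta w)=[\chi]\gamma(g(w)),\qquad g'(\zeta^{-1}w)=\gamma(g'(w)).
\end{equation}
For $h\ge1$, each element of $B^{\ph^h=\pi}$ is $\sum_{i\in\Z}\pi^{-i}[x^{q^{hi}}]$ for a unique $x$ with $v(x)>0$; see \cite[\S4.2]{FF} or \cite[\S II.2]{FS}. Take $h=2$ and write $\nu(s)=v(x)$.

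Each $v_t(s)$ is a strictly increasing function of $\nu(s)$. So the sets $\{w:\nu(g(w))\ge a\}$ are $\cO_E$-modules. By \eqref{equiv} they are stable under $\zeta$, hence are $\cO_{E_4}$-modules. It follows that $\nu\circ g$ has a constant finite value $\alpha$ on $\cO_{E_4}^\times$. Likewise $\nu\circ g'$ has a constant value $\alpha'$ there.

Suppose that
\begin{equation}\label{window}
1<(q^2-1)\,q^t\alpha<q .
\end{equation}
If $\nu(s)=\alpha$, then $[x]$ and $[x^q]$ are the unique leading terms of $s$ and $\ph s$ for $v_t$. Taking leading terms thus gives an injective $\FF_q$-linear map
\[
\bar g:\FF_{q^4}\longrightarrow\{x\in F':v(x)\ge\alpha\}/\{x\in F':v(x)>\alpha\}.
\]
On the target $\gamma$ acts by a scalar $\psi(\alpha)$, where $\psi:v(F'^\times)\to\overline{\FF}_q^\times$ is a character. Iterating \eqref{equiv} $q^2+1$ times, and arguing in the same way with $g'$, we get
\begin{equation}\label{orders}
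(\chi\psi(\alpha))^{q^2+1}=1,\qquad\psi(\alpha')^{q^2+1}=1 .
\end{equation}

Let $w_1,\dots,w_4$ be an $\cO_E$-basis of $\cO_{E_4}$, with dual basis $(w_i^*)$. By exactness, the complementary minors
\begin{align*}
m&=g(w_1)\ph g(w_2)-g(w_2)\ph g(w_1),\\
m'&=g'(w_3^*)\ph g'(w_4^*)-g'(w_4^*)\ph g'(w_3^*)
\end{align*}
agree up to an automorphism of $\det\cO(\frac12)$, that is, up to $E^\times$. Since $\bar g(w_1)$ and $\bar g(w_2)$ are independent over $\FF_q$, we have $v_t(m)=(q+1)\alpha q^t$ on the interval \eqref{window}. Similarly $v_t(m')=(q+1)\alpha'q^t$ on some interval.

Now $\ph m=-\pi m$. So, up to a Witt unit over $\overline{\FF}_q$, the element $m$ is $\sum\pi^{-i}[z^{q^i}]$ for some $z$. All slopes of $v_t(m)$, as a function of $q^t$, therefore lie in $q^\Z v(z)$, and the same holds for $m'$. Hence $\alpha/\alpha'\in q^\Z$.

By \eqref{orders} we obtain $\psi(\alpha)^{q^2+1}=1$, and then $\chi^{q^2+1}=1$. But $\chi$ has order $q+1>2$, and $q^2+1\equiv2\pmod{q+1}$. This is a contradiction. \qed

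\end{document}
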